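\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\K{\mathcal{K}}
\def\Kf{\K^f}
\def\L{\mathcal{L}}
\def\Z{\mathcal{Z}}
\def\B{\mathcal{B}}
\def\P{\mathcal{P}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\X{\underline{X}}
\def\A{\underline{A}}
\def\DJ{\mathit{DJ}}
\def\BC{\mathit{BC}}
\def\GPTW{\mathit{GPTW}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title[Generators and relations for Whitehead products]{Generators and relations for Whitehead products in polyhedral products}
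\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of a simplicial complex $\K$ define two-dimensional classes in the homotopy groups of the Davis--Januszkiewicz space $\DJ(\K)$. For every $\K$ we determine the $\Pi$-algebra $S(\K)$ and the quasi-Lie ring $QL(\K)$ generated by these classes, both additively and by generators and relations. They depend only on the graph of $\K$, which answers two questions of Panov, Theriault and Vylegzhanin. For general polyhedral products we show that the looped map to the flagification has a canonical multiplicative section, and we give a sharp condition for it to be an $A_k$-map.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a simplicial complex with vertex set $[m]=\{1,\dots,m\}$, and let $\DJ(\K)=(\CC P^\infty,\ast)^\K$ be its Davis--Januszkiewicz space. The bottom cell of the $i$th copy of $\CC P^\infty$ gives a class $t_i\in\pi_2(\DJ(\K))$. Under the Whitehead product the classes $t_1,\dots,t_m$ generate a quasi-Lie ring $QL(\K)$. If compositions with the homotopy groups of spheres are also allowed, they generate a $\Pi$-algebra $S(\K)$. Panov, Theriault and Vylegzhanin \cite[Problems 1.1 and 1.2]{ptv} asked for a description of these two objects.

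Write $\K^1$ for the graph of $\K$, and $\Kf$ for the flag complex with the same graph. It is proved in \cite{ptv} that $S(\K)=\pi_*(\DJ(\K))$ exactly when $\K$ is flag. It is also proved there that the maps $S(\K)\to S(\Kf)$ and $QL(\K)\to QL(\Kf)$ are onto, and are bijective if $\K^1$ is chordal. Injectivity in general is left open in \cite[Questions 5.8 and 6.4]{ptv}. The additive structure of $QL(\K)$ is found there for chordal $\K^1$, and relations are given when $\K$ consists of two points.

We solve both problems with no hypothesis on $\K$. In Section~\ref{sec:elim} we attach to each vertex $v$ an explicit set of nested brackets $[t_{i_1},[\dots[t_{i_k},t_v]\dots]]$ with $i_1,\dots,i_k<v$. Let $\B$ be the union over $v$ of the sets of basic commutators in these brackets. The number $D_n$ of elements of $\B$ of degree $n$ is determined by
\begin{equation}\label{eq:Dn}
 \prod_{n\ge3}(1-z^{n-1})^{D_n}=\sum_{I\in\Kf}(-z)^{|I|}(1+z)^{m-|I|}.
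\end{equation}

\begin{thm}\label{thm:S}
For every simplicial complex $\K$ on $[m]$:
\begin{enumerate}
\item $S(\K)$ is the $\Pi$-algebra with generators $t_1,\dots,t_m$ of degree $2$ and relations
\[
 t_i\circ\eta=0\quad(i\in[m]),\qquad [t_i,t_j]=0\quad(\{i,j\}\in\K),
\]
where $\eta$ is the Hopf map;
\item the natural map $S(\K)\to\pi_*(\DJ(\Kf))$ is an isomorphism;
\item the classes $t_i$ and composition with the elements $b\in\B$ give an isomorphism $\ZZ^m\oplus\bigoplus_{b\in\B}\pi_*(S^{|b|})\to S(\K)$.
\end{enumerate}
\end{thm}

For $n\ge3$, let $A_n\subset\pi_*(S^n)$ be the subgroup generated from the identity class $\iota$ by Whitehead products and composition with $\eta$. Let $e(n)$ be the least $k\ge 0$ such that $[\iota,\iota]\circ\eta^k=0$. Both are known and are recalled in \S\ref{subsec:An}. Put $d_i=[t_i,-]$.

\begin{thm}\label{thm:QL}
For every simplicial complex $\K$ on $[m]$:
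\begin{enumerate}
\item $QL(\K)$ is the graded quasi-Lie ring with generators $t_1,\dots,t_m$ and the relations
\begin{align}
 &d_it_j=0\quad\text{if $i=j$ or $\{i,j\}\in\K$},\tag{Q1}\\
 &d_i^2t_j=d_j^2t_i,\qquad d_i^5t_j=0,\tag{Q2}\\
 &d_i^2d_jx=d_id_j^2x,\tag{Q3}\\
 &[d_i^{k+1}x,d_ix]=0\quad\text{for $k\ge e(|x|+1)$},\tag{Q4}
\end{align}
where $i,j\in[m]$ and $x$ runs over the generators and their iterated brackets;
\item the natural map $QL(\K)\to QL(\Kf)$ is an isomorphism;
\item the isomorphism of Theorem~\ref{thm:S}(3) restricts to
\[
 \ZZ^m\oplus\bigoplus_{b\in\B}A_{|b|}\cong QL(\K).
\]
In particular, the torsion of $QL(\K)$ is annihilated by $6$.
\end{enumerate}
\end{thm}

The description of $S(\K)$ in \cite[Theorem 5.4]{ptv} uses the homomorphism
\[
 \varPhi\colon\ZZ^m\oplus\pi_*\Bigl(\bigvee_{x\in\GPTW}S^{|x|}\Bigr)\to\pi_*(\DJ(\K))
\]
defined by the Grbi\'c--Panov--Theriault--Wu elements \cite{gptw}. Its image is $S(\K)$, and it is injective if and only if $\K^1$ is chordal. We compute the kernel. To a simplicial $1$-cycle $\kappa$ in a full subcomplex $\Kf_J$, Vylegzhanin \cite{vyl} associated a Lie polynomial $r_\kappa$ in the GPTW elements (see Section~\ref{sec:gptw}).

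\begin{thm}\label{thm:kernel}
For each $J\subset[m]$ choose cycles $\kappa$ generating $H_1(\Kf_J;\ZZ)$. Then $\Ker\varPhi$ is the ideal of the $\Pi$-algebra $\pi_*(\bigvee_{x\in\GPTW}S^{|x|})$ generated by the elements $r_\kappa$.
\end{thm}

For flag $\K$ this is a presentation of the homotopy $\Pi$-algebra of the moment-angle complex $\Z_\K=(D^2,S^1)^\K$.

\medskip

Parts (1) and (2) of Theorem~\ref{thm:S} have counterparts for general polyhedral products. Let $(X_i,A_i)$ be pointed CW-pairs with each $X_i$ connected, and let $\L$ consist of $m$ disjoint points. Consider the inclusions
\[
 (\X,\A)^\L\xrightarrow{\ g\ }(\X,\A)^\K\xrightarrow{\ p\ }(\X,\A)^{\Kf}.
\]
Panov and Theriault \cite[Theorem 1.1]{pt} proved that $\Omega(pg)$, and hence $\Omega p$, has a right homotopy inverse. We show that the resulting inverse of $\Omega p$ is canonical and multiplicative.

\begin{thm}\label{thm:section}
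Let $\K$ be a simplicial complex on $[m]$.
\begin{enumerate}
\item Up to homotopy there is a unique map $s\colon\Omega(\X,\A)^{\Kf}\to\Omega(\X,\A)^\K$ with $s\circ\Omega(pg)\simeq\Omega g$. It is an H-map and a right homotopy inverse of $\Omega p$.
\item If $\K$ has no missing face $I$ with $3\le|I|\le k$, then $s$ is an $A_k$-map.
\item If $\K$ has such a missing face and $(X_i,A_i)=(\CC P^\infty,\ast)$ for all $i$, then no right homotopy inverse of $\Omega p$ is an $A_k$-map.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:universal}
Let $\K$ be flag, let $X_1,\dots,X_m$ be simply connected CW-complexes, and let $Z$ be a pointed space. Restriction is a bijection from the set of homotopy classes of H-maps $\Omega(\X,\ast)^\K\to\Omega Z$ to the set of families of homotopy classes of H-maps $f_i\colon\Omega X_i\to\Omega Z$ such that the Samelson product of $f_i$ and $f_j$ is trivial whenever $\{i,j\}\in\K$.
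\end{thm}

Several earlier results are close to these. For flag $\K$, Stanton \cite{stanton} decomposed $\Omega\Z_\K$ into spheres and loop spaces of spheres, and Vylegzhanin \cite[Theorem 1.2]{vyl} obtained $\Omega\Z_\K\simeq\prod_n(\Omega S^n)^{D_n}$. Thus the abstract group $\pi_*(\DJ(\Kf))$ and the numbers $D_n$ were known. What we need in addition is a splitting by specified brackets that span $S(\K)$ and $QL(\K)$ for all $\K$. Our construction of $\B$ adapts the elimination method of Duchamp and Krob \cite{dk} for partially commutative Lie algebras. It relies on the identity $[t_i,[t_i,t_j]]=[t_i,t_j]\circ\eta$ of \cite[Proposition 3.2]{ptv}. The loop space of a flag polyhedral product is known to be a graph product of topological or simplicial groups \cite{prv,cai}, and there are corresponding colimit theorems for loop homology \cite{cai,sv}. Theorem~\ref{thm:universal} differs from these in that the $f_i$ are only H-maps and only commute up to homotopy. The use of simplicial groups in Section~\ref{sec:general} follows Cai \cite{cai}.

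\section{Preliminaries}

Spaces are compactly generated and have the homotopy type of CW-complexes. Homology is integral.

\subsection{Whitehead products and Hopf elements}\label{subsec:wh}
For a simply connected space $Y$ and $x\in\pi_n(Y)$, put $|x|=n$ and $\deg x=n-1$. The word \emph{degree} refers to $|x|$. We normalise the sign of the Whitehead product so that it corresponds to the Samelson product in $\pi_*(\Omega Y)$. Then $\pi_*(Y)$ is a graded \emph{quasi-Lie ring}: the bracket is bilinear, and
\[
 [x,y]=-(-1)^{\deg x\deg y}[y,x],\qquad
 [x,[y,z]]=[[x,y],z]+(-1)^{\deg x\deg y}[y,[x,z]].
\]
The Hurewicz map $h\colon\pi_n(Y)\to H_{n-1}(\Omega Y)$ takes brackets to graded commutators \cite[Chapter X]{whitehead}. In any quasi-Lie ring, $2[x,x]=[x,[x,x]]=0$ if $|x|$ is odd, and $3[x,[x,x]]=0$ if $|x|$ is even.

The free $\Pi$-algebras are the homotopy groups of wedges of spheres, with all primary operations. An \emph{ideal} in a $\Pi$-algebra is the kernel of a morphism.

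We write $x\eta$ for $x\circ\eta$. The following formulas are collected in \cite[Proposition 2.18]{ptv}. If $|x|\ge3$, then $x\eta$ is additive in $x$, and
\begin{equation}\label{eq:eta}
 2(x\eta)=0,\qquad x\eta^4=0,\qquad [y,x\eta]=[y,x]\eta .
\end{equation}
If $|x|=2$, then
\begin{equation}\label{eq:BH}
 [x,x]=\pm2(x\eta),\qquad [y,x\eta]=[y,x]\eta\pm[[y,x],x].
\end{equation}

Let $P$ be a graded set with finitely many elements in each degree, and let $\BC(P)$ be a set of basic commutators on $P$. We use two classical theorems; see \cite[Corollary 2.9 and Theorem 2.10]{ptv} for the finite case, from which the general one follows by passing to the union.
\begin{itemize}
\item (Hilton \cite{hilton}.) A quasi-Lie ring generated by $P$ is spanned by the elements $b$, $[b,b]$ and $[b,[b,b]]$ with $b\in\BC(P)$.
\item (Hilton--Milnor.) The basic commutators define a weak equivalence from $\prod_{b\in\BC(P)}\Omega S^{|b|}$ to $\Omega\bigvee_{x\in P}S^{|x|}$.
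\end{itemize}

\subsection{The groups $A_n$}\label{subsec:An}
Let $n\ge3$. By \cite[Theorem A.5]{ptv}, $e(n)=4,3,2,1$ for $n\equiv0,1,2,3\pmod4$ respectively, except that the value is smaller by one for $n\in\{3,4,5,6,7,12\}$. By the same theorem, $A_n$ is the direct sum of the cyclic groups generated by
\begin{itemize}
\item $\iota$, of infinite order, and $\iota\eta$, $\iota\eta^2$, $\iota\eta^3$, of order $2$;
\item $[\iota,\iota]\eta^k$ for $0\le k<e(n)$, of infinite order if $k=0$ and $n$ is even, and of order $2$ otherwise;
\item $[\iota,[\iota,\iota]]$, of order $3$, if $n$ is even.
\end{itemize}

\subsection{Words and loop homology}\label{subsec:words}
Two words in the alphabet $[m]$ are \emph{equivalent} if one is obtained from the other by repeatedly exchanging consecutive letters that form an edge of $\K$. A word is \emph{reduced} if no equivalent word has two equal consecutive letters. Write $\ell(w)$ for the length of $w$.

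The classes of reduced words with letters in $J\subset[m]$ are the elements of the right-angled Coxeter group of the graph $\K^1_J$. Their generating function $P_J=\sum z^{\ell(w)}$ satisfies
\begin{equation}\label{eq:growth}
 \frac1{P_J}=\sum_{I\in\Kf,\ I\subset J}\Bigl(\frac{-z}{1+z}\Bigr)^{|I|}.
\end{equation}
For $N\subset J$, the classes containing no word that ends in a letter of $N$ are the shortest representatives of the cosets of the subgroup generated by $N$. Their generating function is $P_J/P_N$. See \cite[Chapters 3, 4 and 17]{davis} for these facts.

Put $u_i=h(t_i)$. By \cite[Theorem 2.3]{ptv},
\[
 U:=H_*(\Omega\DJ(\Kf))=\ZZ\langle u_1,\dots,u_m\rangle/(u_i^2,\ u_iu_j+u_ju_i\text{ for }\{i,j\}\in\K).
\]
The monomials given by one word from each reduced class form a basis of $U$. Hence the subalgebra $U_J$ generated by the $u_i$ with $i\in J$ has Poincar\'e series $P_J$.

\subsection{Projective spaces}\label{subsec:proj}
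Let $\Sigma\Omega Y=B_1\Omega Y\subset B_2\Omega Y\subset\cdots$ be the bar filtration of $B\Omega Y\simeq Y$. Each stage is obtained from the preceding one by attaching a cone. A map $\Omega Y\to\Omega Z$ is an $A_k$-map if and only if its adjoint extends over $B_k\Omega Y$, and the $A_2$-maps are the H-maps \cite{stasheff,tsutaya}. The space $B_k\Omega Y$ is the $k$th Ganea space of $Y$, so a map to $Y$ from a space of Lusternik--Schnirelmann category at most $k$ lifts to it \cite{clot}.

\section{Eliminating one vertex at a time}\label{sec:elim}

The calculations of this section will be applied to homotopy groups and also to rings given by presentations. We therefore list the properties that they use.

\begin{dfn}
An \emph{$\eta$-Lie ring} is a graded quasi-Lie ring $L=\bigoplus_{n\ge2}L_n$ with additive maps $L_n\to L_{n+1}$, $x\mapsto x\eta$, for $n\ge3$, which satisfy \eqref{eq:eta} and $[x,x]\eta^{e(|x|)}=0$. Elements $t_1,\dots,t_m\in L_2$ are \emph{admissible} if they satisfy (Q1) and
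\[
 [t_i,[t_i,t_j]]=[t_i,t_j]\eta\qquad\text{for all }i,j.
\]
\end{dfn}

The homotopy groups of a simply connected space form an $\eta$-Lie ring, and so does any quotient $\Pi$-algebra. By \eqref{eq:BH}, elements of such a $\Pi$-algebra that satisfy the relations of Theorem~\ref{thm:S}(1) are admissible. This applies to the classes $t_i\in\pi_2(\DJ(\K))$: the relations hold because $\pi_3(\CC P^\infty)=0$ and because $\DJ(\K)$ contains $\CC P^\infty\times\CC P^\infty$ for each edge.

Fix admissible elements in an $\eta$-Lie ring $L$. For a word $w=i_1\dots i_k$, put $d_w=d_{i_1}\cdots d_{i_k}$. The Jacobi identity gives
\begin{equation}\label{eq:dd}
 d_id_j+d_jd_i=\ad[t_i,t_j],
\end{equation}
so equivalent words give the same operator up to sign.

\begin{lmm}\label{lmm:square}
If $x$ is one of the $t_j$ or an iterated bracket of them, then $d_i^2x=(d_ix)\eta$.
\end{lmm}

\begin{proof}
The square of the odd derivation $d_i$ satisfies $d_i^2[x,y]=[d_i^2x,y]+[x,d_i^2y]$. By \eqref{eq:eta}, the map $x\mapsto(d_ix)\eta$ satisfies the same rule. The two maps agree on each $t_j$.
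\end{proof}

For $v\in[m]$, consider the classes of nonempty reduced words in the letters $1,\dots,v-1$ that contain no word ending in a neighbour of $v$. Let $\P_v$ consist of one word from each such class, and put
\[
 x_{w,v}=d_wt_v,\qquad |x_{w,v}|=\ell(w)+2\qquad(w\in\P_v).
\]
Let $\B_v$ be the set of basic commutators on the symbols $x_{w,v}$, $w\in\P_v$, and let $\B=\bigsqcup_v\B_v$. Let $M_v\subset L$ be the smallest subgroup that contains these $x_{w,v}$ and is closed under brackets and $\eta$.

\begin{lmm}\label{lmm:elim}
Let $v\in[m]$.
\begin{enumerate}
\item $d_iM_v\subset M_v$ for all $i\le v$.
\item An iterated bracket $y$ of length at least two whose largest letter is $t_v$ belongs to $M_v$. If $y$ has no repeated letter, it is an integral linear combination of the $x_{w,v}$.
\end{enumerate}
\end{lmm}

\begin{proof}
We first show that $d_wt_v\in M_v$ for each nonempty word $w$ in the letters $1,\dots,v-1$. If $w$ is not reduced, Lemma~\ref{lmm:square} gives $d_wt_v=\pm(d_{w'}t_v)\eta$ with $w'$ shorter and nonempty, and we use induction. If $w$ is equivalent to a word ending in a neighbour of $v$, then $d_wt_v=0$. In the remaining case $d_wt_v$ is one of the generators of $M_v$ up to sign.

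Each $d_i$ is a derivation commuting with $\eta$, so it preserves $M_v$ as soon as it maps the generators into $M_v$. This proves (1) for $i<v$.

For $i=v$ we show that $d_vd_wt_v\in M_v$ by induction on $\ell(w)$. For a single letter $j<v$, we have $d_vd_jt_v=[t_v,[t_v,t_j]]=(d_jt_v)\eta\in M_v$. If $w=jw'$ with $w'$ nonempty, put $y'=d_{w'}t_v\in M_v$. By \eqref{eq:dd},
\[
 d_vd_jy'=-d_j(d_vy')+[d_jt_v,y'].
\]
The first term lies in $M_v$ by induction and the case $j<v$. The second is a bracket of two elements of $M_v$. This proves (1).

For (2), choose an occurrence of $t_v$ in $y$. By antisymmetry, $y=\pm\ad(y_1)\cdots\ad(y_r)t_v$ for some brackets or generators $y_1,\dots,y_r$. Expanding the operators $\ad(y_s)$ expresses $y$ as a linear combination of elements $d_wt_v$, where the words $w$ are rearrangements of the remaining letters of $y$. These elements lie in $M_v$ by (1), since $d_jt_v\in M_v$ for $j\le v$. If no letter is repeated, then each $w$ is reduced and does not involve $v$, so $d_wt_v$ is zero or a generator up to sign.
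\end{proof}

Let $b\in L_n$ with $n\ge3$. By \S\ref{subsec:An} and the identities in \S\ref{subsec:wh}, substituting $b$ for $\iota$ gives a well-defined additive map $A_n\to L$. Its image contains $b\eta^k$, $[b,b]\eta^k$ and $[b,[b,b]]\eta^k$ for all $k\ge0$. Indeed, $[b,[b,b]]$ is killed by $3$, so its $\eta$-multiples vanish.

\begin{crl}\label{crl:span}
If $L$ is generated by admissible elements $t_1,\dots,t_m$, then the map $\ZZ^m\oplus\bigoplus_{b\in\B}A_{|b|}\to L$ is onto.
\end{crl}

\begin{proof}
By Lemma~\ref{lmm:elim}(2), $L$ is spanned by the $t_i$ and the subgroups $M_v$. By \eqref{eq:eta}, $M_v$ is spanned by elements $y\eta^k$, where $y$ lies in the quasi-Lie ring generated by the $x_{w,v}$. Now apply Hilton's theorem.
\end{proof}

\section{The $\Pi$-algebra $S(\K)$}

Put $W_v=\bigvee_{w\in\P_v}S^{\ell(w)+2}$. The brackets $x_{w,v}$ define maps from $W_v$ to $(S^2)^{\vee m}$, and hence to $\DJ(\K)$ and $\DJ(\Kf)$.

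\begin{prp}\label{prp:HM}
The product, taken in the order $v=m,\dots,1$, of the looped maps $W_v\to\DJ(\Kf)$ and the adjoints of the $t_v$ is a homotopy equivalence
\[
 \prod_{v}(\Omega W_v\times S^1)\longrightarrow\Omega\DJ(\Kf).
\]
For each $v$, the elements $h(x_{w,v})\in U$, $w\in\P_v$, are linearly independent.
\end{prp}

\begin{proof}
The algebra $H_*(\Omega W_v)$ is the tensor algebra on the classes of the wedge summands. Its image $N_v\subset U$ is generated by the $h(x_{w,v})$. We claim that multiplication
\[
 \mu_v\colon H_*(\Omega W_v)\otimes\Lambda[u_v]\otimes U_{[v-1]}\longrightarrow U_{[v]}
\]
is bijective.

Apply Lemma~\ref{lmm:elim} to $L=\pi_*(\DJ(\Kf))$. Since $M_v$ lies in the image of $\pi_*(W_v)$, we have $h(M_v)\subset N_v$. Therefore $u_iN_v\subset N_vu_i+N_v$ for $i\le v$. Moreover $u_v^2=0$, and $u_iu_v+u_vu_i\in N_v$ for $i<v$. It follows that the image of $\mu_v$ is closed under left multiplication by $u_1,\dots,u_v$. It contains $1$, so $\mu_v$ is onto.

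Let $N$ be the set of neighbours of $v$ in $[v-1]$. By \S\ref{subsec:words},
\[
 f:=\sum_{w\in\P_v}z^{\ell(w)+1}=z\Bigl(\frac{P_{[v-1]}}{P_N}-1\Bigr).
\]
The reciprocal of the Poincar\'e series of the source of $\mu_v$ is therefore
\[
 \frac{1-f}{(1+z)P_{[v-1]}}=\frac1{P_{[v-1]}}-\frac{z}{1+z}\cdot\frac1{P_N}=\frac1{P_{[v]}}.
\]
The last equality follows from \eqref{eq:growth}, by separating the faces that contain $v$. In each degree, $\mu_v$ is thus a surjection between free abelian groups of the same finite rank. This proves the claim, and with it the linear independence.

By induction on $v$, the map in the statement is a homology isomorphism. Its source and target are connected H-spaces, so it is a homotopy equivalence.
\end{proof}

By the Hilton--Milnor theorem, we obtain isomorphisms
\begin{equation}\label{eq:basis}
 \ZZ^m\oplus\bigoplus_{b\in\B}\pi_*(S^{|b|})\cong\ZZ^m\oplus\bigoplus_v\pi_*(W_v)\cong\pi_*(\DJ(\Kf)).
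\end{equation}
We also obtain $P_{[m]}=(1+z)^m\prod_{b\in\B}(1-z^{|b|-1})^{-1}$, which together with \eqref{eq:growth} gives \eqref{eq:Dn}.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $\Pi$ be the quotient of $\pi_*((S^2)^{\vee m})$ by the ideal generated by the stated relations. The image of $\pi_*((S^2)^{\vee m})$ in $\pi_*(\DJ(\K))$ is $S(\K)$, and the relations hold there. We obtain maps
\[
 \ZZ^m\oplus\bigoplus_v\pi_*(W_v)\xrightarrow{\ \psi\ }\Pi\longrightarrow S(\K)\longrightarrow\pi_*(\DJ(\Kf)).
\]
The middle map is onto, and the composite is bijective by \eqref{eq:basis}. If $\psi$ is onto, then all three maps are bijective and the theorem follows.

By the Hilton--Milnor theorem, $\Pi$ is spanned by elements $y\circ\alpha$, where $y$ is a generator or an iterated bracket of generators and $\alpha\in\pi_*(S^{|y|})$. Suppose that $y=t_i$. If $|\alpha|=2$, then $y\circ\alpha$ is a multiple of $t_i$. If $|\alpha|>2$, then $\alpha$ factors through $\eta\colon S^3\to S^2$, so $y\circ\alpha=0$.

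Now suppose that $y$ has length at least two, with largest letter $t_v$. The generators of $\Pi$ are admissible, so $y\in M_v$ by Lemma~\ref{lmm:elim}(2). The image of $\pi_*(W_v)$ is a $\Pi$-subalgebra containing the $x_{w,v}$. Hence it contains $M_v$, and it contains $y\circ\alpha$.
\end{proof}

The following answers \cite[Question 5.8]{ptv}.

\begin{crl}
Let $\sigma\colon\pi_*(\DJ(\Kf))\to\pi_*(\DJ(\K))$ be a section that factors through the natural map from $\pi_*(\DJ(\L))$, such as the one given by \cite{pt}. Then $\Img\sigma=S(\K)$.
\end{crl}

\begin{proof}
Since $\L$ is flag, $\pi_*(\DJ(\L))=S(\L)$, so $\Img\sigma\subset S(\K)$. Equality follows from Theorem~\ref{thm:S}(2).
\end{proof}

\section{The quasi-Lie ring $QL(\K)$}

Let $\F$ be the free graded quasi-Lie ring on $t_1,\dots,t_m$, where $|t_i|=2$. Let $L(\K)$ be its quotient by the ideal $\mathcal I$ generated by (Q1)--(Q4). These relations do not mention $\eta$, so the first step is to recover that operation. (An analogous operation on the Lie algebras of right-angled Coxeter groups was introduced by Veryovkin and Vylegzhanin, in work cited in \cite{ptv}.)

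\begin{prp}\label{prp:eta}
There is an $\eta$-Lie ring structure on $L(\K)$ such that $(d_ix)\eta=d_i^2x$ for all $i$ and $x$.
\end{prp}

\begin{proof}
Write $L=L(\K)$. Let $T_+$ be the augmentation ideal of the free associative ring on symbols $d_1,\dots,d_m$. It acts on $L$, and the adjoint action of $\F$ on $L$ factors through the map of quasi-Lie rings $\ad\colon\F\to T_+$, $t_i\mapsto d_i$.

For a monomial $a\in T_+$, let $\theta(a)$ be the operator on $L$ obtained by doubling one letter of $a$. By (Q3), it does not matter which letter is doubled. By (Q1) and \eqref{eq:dd}, $2d_i^2=0$ on $L$. Extending $\theta$ linearly, we get
\[
 2\theta(a)=0,\qquad\theta(ab)=\theta(a)\,b=a\,\theta(b)\qquad(a,b\in T_+).
\]
Define $\beta\colon\F\times\F\to L$ by $\beta(x,y)=\theta(\ad x)y$. All its values are killed by $2$, so signs can be ignored. Expanding $\ad[x,y]$ gives
\begin{equation}\label{eq:cocycle}
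 \beta([x,y],z)=\beta(x,[y,z])+\beta(y,[x,z]).
\end{equation}

We claim that $\beta$ is symmetric. For two generators this is the first relation in (Q2). Every element of degree at least $3$ is a sum of elements $d_ix$, and
\begin{equation}\label{eq:sym}
\begin{aligned}
 \beta(d_ix,y)&=(d_i^2\ad x-\ad x\,d_i^2)y=[d_i^2x,y],\\
 \beta(y,d_ix)&=\theta(\ad y)\,d_ix=[y,d_i^2x].
\end{aligned}
\end{equation}
This proves the claim.

By symmetry and \eqref{eq:cocycle}, the formula $[(x,a),(y,b)]=([x,y],\beta(x,y))$ makes $\F\oplus L$ a graded quasi-Lie ring, where $L_{n+1}$ is placed in degree $n$. Since $\F$ is free, there is a homomorphism $\F\to\F\oplus L$ with $t_i\mapsto(t_i,0)$. It has the form $x\mapsto(x,\varepsilon(x))$, where $\varepsilon$ is additive and $\varepsilon([x,y])=\beta(x,y)$. Together with \eqref{eq:sym}, this gives
\begin{equation}\label{eq:eps}
 \varepsilon(d_ix)=d_i^2x,\qquad \varepsilon([y,x])=[y,\varepsilon(x)]\quad\text{if }|x|\ge3.
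\end{equation}

Next we show that $\varepsilon(\mathcal I)=0$. For $r\in\mathcal I$ we have $\varepsilon([y,r])=\theta(\ad y)r=0$, so only the relators need to be checked. Those in (Q1) and (Q3), and $d_i^5t_j$, have the form $r=d_ir'$, and then $\varepsilon(r)=d_ir=0$. By \eqref{eq:eps}, $\varepsilon$ takes a relator in (Q4) to the one with $k$ replaced by $k+1$. The remaining relator is $d_iy-d_jy$, where $y=[t_i,t_j]=[t_j,t_i]$. Using $d_iy=d_jy$ in $L$ and \eqref{eq:dd}, we find
\[
 \varepsilon(d_iy-d_jy)=d_i^2y+d_j^2y=(d_id_j+d_jd_i)y=[y,y].
\]
This is zero by (Q4), because $e(3)=0$.

Thus $\varepsilon$ induces an operation $\eta$ on the elements of $L$ of degree at least $3$, with $2(x\eta)=0$ and $[y,x\eta]=[y,x]\eta$. These elements are spanned by the $d_wd_it_j$, and $(d_wd_it_j)\eta^4=d_wd_i^5t_j=0$.

It remains to show that $[z,z]\eta^{e(n)}=0$ for $|z|=n\ge3$. Write $z=\sum z_r$, where each $z_r$ has the form $\pm d_ix$ with $x$ a generator or an iterated bracket. Then $[z_r,z_r]\eta^{e(n)}=0$ by (Q4). The cross terms $[z_r,z_s]+[z_s,z_r]$ vanish if $n$ is odd. If $n$ is even they are divisible by $2$, and $e(n)\ge1$.
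\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QL}]
We check (Q2)--(Q4) in $\pi_*(\DJ(\K))$ using Lemma~\ref{lmm:square}. Both $d_i^2t_j$ and $d_j^2t_i$ equal $[t_i,t_j]\eta$, and $d_i^5t_j=[t_i,t_j]\eta^4=0$. Both sides of (Q3) equal $(d_id_jx)\eta$. The left side of (Q4) is $[d_ix,d_ix]\eta^k=0$.

Hence there is a surjection $L(\K)\to QL(\K)$. It commutes with $\eta$, because $(d_ix)\eta=d_i^2x$ on both sides. The generators of $L(\K)$ are admissible by Proposition~\ref{prp:eta}. By Corollary~\ref{crl:span} we get a chain of surjections
\[
 \ZZ^m\oplus\bigoplus_{b\in\B}A_{|b|}\longrightarrow L(\K)\longrightarrow QL(\K)\longrightarrow QL(\Kf).
\]
The composite is a restriction of the isomorphism \eqref{eq:basis}, so it is injective. All three maps are therefore bijective.
\end{proof}

\begin{exm}
Let $\K$ be the pentagon, the graph of which is not chordal. The right side of \eqref{eq:Dn} is $1-5z^2-5z^3+z^5$, so $D_3=D_4=5$, $D_5=10$ and $D_6=24$. In degrees $2,\dots,6$ the groups $QL(\K)$ are
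\[
 \ZZ^5,\qquad\ZZ^5,\qquad\ZZ^5\oplus\ZZ_2^5,\qquad\ZZ^{10}\oplus\ZZ_2^{10},\qquad\ZZ^{24}\oplus\ZZ_2^{20}.
\]
\end{exm}

\section{The relations between GPTW elements}\label{sec:gptw}

Theorem~\ref{thm:kernel} will follow from a general method for turning a presentation of loop homology into a presentation of homotopy groups.

\begin{prp}\label{prp:lift}
Let $f\colon W\to Y$ be a map from a wedge of simply connected spheres to a simply connected space. Suppose that $H_*(\Omega Y)$ is free abelian and $H_*(\Omega f)$ is onto.
\begin{enumerate}
\item The map $\Omega f$ has a right homotopy inverse.
\item Let $R\subset\Ker\pi_*(f)$ be a set of homogeneous elements such that $h(R)$ generates the two-sided ideal $\Ker H_*(\Omega f)$. Then $R$ generates the ideal $\Ker\pi_*(f)$ of the $\Pi$-algebra $\pi_*(W)$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) The space $\Sigma\Omega W$ is a wedge of spheres. A basis of $\widetilde H_*(\Sigma\Omega Y)$ therefore lifts to spherical classes in $\Sigma\Omega W$. These give a map from a wedge of spheres whose composite with $\Sigma\Omega f$ is a homotopy equivalence. So $\Sigma\Omega f$ has a right homotopy inverse $\rho$. Writing $\ev$ for the evaluation maps, we have $f\circ\ev_W\circ\rho\simeq\ev_Y$. The adjoint $\sigma$ of $\ev_W\circ\rho$ is the required inverse.

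(2) Let $F$ be the homotopy fibre of $f$. By (1), $F$ is simply connected, $\pi_*(F)=\Ker\pi_*(f)$, and $\Omega F\times\Omega Y\simeq\Omega W$. Put $T=H_*(\Omega W)$, $N=H_*(\Omega F)$ and $H=\sigma_*H_*(\Omega Y)$. Then $N$ is a subalgebra of $T$, it is free abelian, and multiplication $N\otimes H\to T$ is bijective.

Consider all brackets $[x_1,[\dots[x_k,r]\dots]]$, where $k\ge0$, $r\in R$, and the $x_i$ are inclusions of wedge summands of $W$. They lie in $\pi_*(F)$ and define a map $f'\colon W'\to F$ from a wedge of spheres. Let $N'\subset N$ be the image of $H_*(\Omega f')$, and let $N'_+$ be its augmentation ideal.

Taking the commutator with any generator $h(x_i)$ of $T$ preserves $N'_+$. Hence $N'_+T$ is a two-sided ideal. It contains $h(R)$, so $T=H+N'_+T$. By induction on degree, $T=N'H$. Comparing with $T\cong N\otimes H$ gives $N'=N$.

Part (1) now applies to $f'$ and shows that $\pi_*(f')$ is onto. Thus $\Ker\pi_*(f)$ is generated as a $\Pi$-algebra by brackets lying in the ideal generated by $R$.
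\end{proof}

For $A\subset[m]$, let $c(A,t_i)=d_wt_i$, where $w$ lists $A$ in increasing order. The \emph{GPTW elements} are the brackets $c(J\setminus j,t_j)$, where $J\subset[m]$ and $j$ is the least vertex of a component of $\K_J$ not containing $\max J$. They depend only on $\K^1$. Put $W=\bigvee_{x\in\GPTW}S^{|x|}$. The GPTW elements lift to a map $f\colon W\to\Z_{\Kf}$.

The algebra $U$ is graded by $\ZZ^m_{\ge0}$ and contains $H_*(\Omega\Z_{\Kf})$. For $A\ne\varnothing$ and $i\notin A$, the element $h(c(A,t_i))$ is a Lie polynomial in the Hurewicz images of GPTW elements \cite[Theorem 3.1]{ptv}. Choose such a polynomial $\widehat c(A,i)$ that is homogeneous of multidegree $A\sqcup i$. For a cycle $\kappa=\sum\lambda_{ij}\{i,j\}$ in $\Kf_J$, put
\[
 r_\kappa=\sum_{\{i<j\}\in\K_J}\lambda_{ij}
 \sum_{\substack{J\setminus\{i,j\}=A\sqcup B\\ \max A>i,\ \max B>j}}
 \pm\bigl[\widehat c(A,i),\widehat c(B,j)\bigr]\in\pi_{|J|+1}(W),
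\]
with the signs of \cite[Section 5]{vyl}. By \cite[Theorem 1.1]{vyl}, $H_*(\Omega f)$ is onto, and its kernel is generated by the $h(r_\kappa)$, where $\kappa$ runs over generators of the groups $H_1(\Kf_J)$.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The map $\varPhi$ is injective on $\ZZ^m$, which is its whole source in degree $2$. By Theorem~\ref{thm:S}(2) and the injectivity of $\pi_*(\Z_{\Kf})\to\pi_*(\DJ(\Kf))$, we have $\Ker\varPhi=\Ker\pi_*(f)$.

The image of $r_\kappa$ in $\pi_*(\DJ(\Kf))$ is a combination of brackets in which each $t_j$, $j\in J$, occurs once. By Lemma~\ref{lmm:elim}(2), it is an integral combination of the $x_{w,v}$ with $v=\max J$. Its Hurewicz image is zero, so all the coefficients vanish by Proposition~\ref{prp:HM}. Hence $r_\kappa\in\Ker\pi_*(f)$; compare \cite[Theorem 4.1]{ptv}. Now Proposition~\ref{prp:lift}(2) applies.
\end{proof}

\section{General polyhedral products}\label{sec:general}

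This section is independent of Sections~\ref{sec:elim}--\ref{sec:gptw}. We first treat discrete data, where flag polyhedral products are aspherical. We construct null homotopies there that are natural in the data, and then pass to spaces by geometric realisation.

\subsection{Universal covers as functors}
Let $\K$ be flag. We consider two functors $R$ on categories $\C$ of $m$-tuples $Y=(Y_1,\dots,Y_m)$.
\begin{itemize}
\item[(S)] The $Y_i$ are pointed sets, and $R(Y)=(\underline{CY},\underline Y)^\K$. Here the reduced cone $CY_i$ is the tree with vertex set $Y_i$ and an edge from the base point to each other vertex.
\item[(G)] The $Y_i$ are groups, and $R(Y)=(\underline{BY},\ast)^\K$. Here $BY_i$ is the realisation of the nerve.
\end{itemize}
We bound the cardinalities by a sufficiently large infinite cardinal, so that $\C$ may be taken to be small. Give $R(Y)$ the product cell structure. Let $E(Y)$ be its universal cover, consisting of homotopy classes of paths from the base point, and let $V(Y)$ be the vertex set of $E(Y)$. Write $R_j$ and $E_j$ for the $j$-skeleta. All of these are functors of $Y$, and the induced maps are cellular.

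In case (G), $R(Y)$ is aspherical and its fundamental group is the graph product of the $Y_i$ \cite[Theorem 3.2]{pv}. Thus $V(Y)$ is that graph product. In case (S), choose group structures on the $Y_i$ with the base points as units. Then $R(Y)$ is equivalent, relative to its vertex set $\prod Y_i$, to the covering $(\underline{EY},\underline Y)^\K$ of $(\underline{BY},\ast)^\K$. So $V(Y)$ is again identified with the graph product, although not naturally. In both cases $E(Y)$ is contractible.

\begin{lmm}\label{lmm:proj}
The cellular chain functors $C_n(E)$ are projective in the category of functors from $\C$ to abelian groups.
\end{lmm}

\begin{proof}
For a word $w=i_1\dots i_k$, the functor $Y^w=Y_{i_1}\times\dots\times Y_{i_k}$ is representable, so $\ZZ[Y^w]$ is projective. Call a functor \emph{good} if it is a direct summand of a direct sum of functors $\ZZ[Y^w]$. Good functors are projective and are closed under sums, summands and tensor products. The augmentation kernel $\overline\ZZ[Y_i]\cong\ZZ[Y_i]/\ZZ[\ast]$ is good.

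We show that $\ZZ[V]$ is good. Define natural maps $\gamma_w\colon Y^w\to V(Y)$ as follows. In case (G), put $\gamma_w(y)=y_1\cdots y_k$, and set $y_r^-=1$ for all $r$. In case (S), let $\gamma_w(y)$ be the path from the base point whose $r$th step moves the coordinate $i_r$ inside $CY_{i_r}$ from its current value $y_r^-$ to $y_r$. In both cases $\gamma_w(y)$ corresponds to the element $\prod_r(y_r^-)^{-1}y_r$ of the graph product. Call $y$ \emph{degenerate} if $y_r=y_r^-$ for some $r$. The degenerate sequences form a subfunctor $D^w\subset Y^w$.

Let $V_k\subset V$ be the union of the images of the $\gamma_w$ with $\ell(w)\le k$. Choose one word $w$ from each class of reduced words of length $k$. By the normal form theorem for graph products \cite[Theorem 3.9]{green}, every element of $V_k\setminus V_{k-1}$ is $\gamma_w(y)$ for exactly one chosen $w$ and one nondegenerate $y$, and all such pairs give elements outside $V_{k-1}$. Also $\gamma_w(D^w)\subset V_{k-1}$. Hence there is a natural isomorphism
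\[
 \ZZ[V_k]/\ZZ[V_{k-1}]\cong\bigoplus_w\ZZ[Y^w]/\ZZ[D^w].
\]
The natural map
\[
 \ZZ[Y^w]/\ZZ[D^w]\longrightarrow\bigotimes_{r=1}^k\overline\ZZ[Y_{i_r}],\qquad
 y\longmapsto\bigotimes_r(y_r-y_r^-),
\]
is bijective. This follows by induction on $k$: once $y_1,\dots,y_{k-1}$ are fixed, so is $y_k^-$, and the nonzero differences $y_k-y_k^-$ form a basis of $\overline\ZZ[Y_{i_k}]$. The filtration of $\ZZ[V]$ thus has good quotients. It splits, so $\ZZ[V]$ is good.

In case (G), a cell of $E$ is determined by its initial vertex and its image in $R$. So $C_n(E)\cong\ZZ[V]\otimes C_n(R)$, and $C_n(R)$ is a sum of tensor products of the $\overline\ZZ[Y_i]$.

In case (S), let $V^J\subset V$ be the set of vertices whose coordinates in $J$ are base points. Recording the initial vertex and the edges of a cube gives
\[
 C_n(E)\cong\bigoplus_{J\in\K,\ |J|=n}\ZZ[V^J]\otimes\bigotimes_{i\in J}\overline\ZZ[Y_i].
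\]
Moving the coordinates in $J$ to the base points, in increasing order, is a natural retraction $V\to V^J$. So $\ZZ[V^J]$ is good. In both cases $C_n(E)$ is good.
\end{proof}

\begin{prp}\label{prp:null}
Let $Y_\bullet$ be a simplicial object of $\C$, in either case, and let $F_j$ be the homotopy fibre of $|R_j(Y_\bullet)|\to|R(Y_\bullet)|$. Then $F_j\to F_{j+1}$ is null homotopic for every $j\ge1$.
\end{prp}

\begin{proof}
Choose a cellular objectwise weak equivalence $E'\to E_j$, where $E'$ is a free $\C$-CW-complex, built from cells $\C(Y,-)\times D^n$ \cite[Section 3]{dl}. The map $C_*(E')\to C_*(E_j)$ is a quasi-isomorphism of nonnegative complexes of projective functors, by Lemma~\ref{lmm:proj}. It is therefore a chain homotopy equivalence.

We compare the natural map $E'\to E_{j+1}$ with the constant map. By the Yoneda lemma, a natural homotopy on a free cell is an ordinary homotopy on $D^n$, so the usual cell-by-cell obstruction theory applies (see also \cite{dwk}). Each $E_{j+1}(Y)$ is $j$-connected, hence simply connected. The obstructions to a natural homotopy lie in
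\[
 H^n\Hom_\C\bigl(C_*(E'),\pi_nE_{j+1}\bigr)\cong H^n\Hom_\C\bigl(C_*(E_j),\pi_nE_{j+1}\bigr).
\]
For $n\le j$ the coefficients vanish, and for $n>j$ the chains $C_n(E_j)$ vanish. So the two maps are naturally homotopic.

Evaluate on $Y_\bullet$ and take homotopy colimits, which agree with geometric realisations for $R$, $E$ and their skeleta. It follows that $|E_j(Y_\bullet)|\to|E_{j+1}(Y_\bullet)|$ is null homotopic.

Finally, $E_j(Y_n)$ is the pullback of the covering $E(Y_n)\to R(Y_n)$ to $R_j(Y_n)$. The spaces $E(Y_n)$ and $R(Y_n)$ are connected, so this square remains a homotopy pullback after realisation \cite[Theorem B.4]{bf}. Since $|E(Y_\bullet)|$ is contractible, $|E_j(Y_\bullet)|\simeq F_j$, compatibly with the inclusions.
\end{proof}

For a flag complex $\K$, let $\K_{(j)}$ be the subcomplex of faces with at most $j$ vertices.

\begin{thm}\label{thm:fat}
Let $\K$ be flag, and let $(X_i,A_i)$ be pointed CW-pairs with $X_i$ connected. Let $F_j$ be the homotopy fibre of $(\X,\A)^{\K_{(j)}}\to(\X,\A)^\K$. Then $F_j\to F_{j+1}$ is null homotopic for every $j\ge1$.
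\end{thm}

\begin{proof}
Let $Y_i$ be the homotopy fibre of $A_i\to X_i$. For every complex $\K'$, pulling back the path fibration of $\prod X_i$ to $(\X,\A)^{\K'}$ gives a space equivalent to $(\underline{CY},\underline Y)^{\K'}$, naturally in $\K'$; see \cite{hst}. So we may replace $(X_i,A_i)$ by $(CY_i,Y_i)$, and then $Y_i$ by the realisation of its singular simplicial set. In case (S) we have $R_j(Y)=(\underline{CY},\underline Y)^{\K_{(j)}}$. Realisation commutes with cones, finite products and unions, so the theorem follows from Proposition~\ref{prp:null}.
\end{proof}

\subsection{The multiplicative section}
Now $\K$ is arbitrary. Put $Q=(\X,\A)^{\Kf}$ and $Q_j=(\X,\A)^{\Kf_{(j)}}$, and let $F_j$ be the homotopy fibre of $Q_j\to Q$. Then $Q_1=(\X,\A)^\L$ and $Q_2\subset(\X,\A)^\K$. Let $\sigma$ be a right homotopy inverse of $\Omega(pg)$, which exists by \cite[Theorem 1.1]{pt}.

\begin{proof}[Proof of Theorem~\ref{thm:section}]
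(1) Put $s=\Omega g\circ\sigma$. This is a right homotopy inverse of $\Omega p$, and it is the only possible solution of $s\circ\Omega(pg)\simeq\Omega g$.

The composite $F_1\to Q_1\to(\X,\A)^\K$ factors through $F_2$, so it is null homotopic by Theorem~\ref{thm:fat}. For a pointed CW-complex $T$, the homomorphism $[T,\Omega Q_1]\to[T,\Omega Q]$ is onto, and its kernel is the image of $[T,\Omega F_1]$. Hence $(\Omega g)_*$ factors through a homomorphism
\[
 [T,\Omega Q]\longrightarrow[T,\Omega(\X,\A)^\K],
\]
which must be $s_*$. Taking $T=\Omega Q_1$ gives $s\circ\Omega(pg)\simeq\Omega g$. Taking $T=\Omega Q\times\Omega Q$ shows that $s$ is an H-map.

(2) The hypothesis says that $\Kf_{(k)}\subset\K$. By \S\ref{subsec:proj}, it is enough to extend the adjoint $\lambda_1\colon\Sigma\Omega Q\to Q_1$ of $\sigma$ to a map $B_k\Omega Q\to Q_k$. We construct successive extensions $\lambda_j\colon B_j\Omega Q\to Q_j$, each of which lifts the canonical map to $Q$ up to homotopy.

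Suppose that $\lambda_j$ is given, and write $B_{j+1}\Omega Q=B_j\Omega Q\cup CT$. Deform the canonical map $B_{j+1}\Omega Q\to Q$ so that it restricts to $\lambda_j$. On the cone it is then a map of pairs $(CT,T)\to(Q,Q_j)$, that is, a map $T\to F_j$. This map becomes null homotopic in $F_{j+1}$ by Theorem~\ref{thm:fat}. So the map on $CT$ can be deformed into $Q_{j+1}$ relative to $T$, which gives $\lambda_{j+1}$.

(3) Here $Q=\DJ(\Kf)$. Let $I$ be a missing face with $3\le l=|I|\le k$. Suppose that some right homotopy inverse of $\Omega p$ is an $A_k$-map. Its adjoint extends to $\lambda\colon B_l\Omega Q\to\DJ(\K)$, and $p\lambda$ restricts to the evaluation map on $\Sigma\Omega Q$. The maps $\Sigma\Omega Q\to B_l\Omega Q\to Q$ and $p$ are isomorphisms on $\pi_2$. Hence $p\lambda$ agrees with the canonical map on $\pi_2$.

Since $I\in\Kf$, the classes $t_i$, $i\in I$, extend to a map $(S^2)^l\to Q$. This lifts to $B_l\Omega Q$, because $(S^2)^l$ has category $l$. Composing with $\lambda$ gives a map $(S^2)^l\to\DJ(\K)$ that restricts to the $t_i$ on the factors. Let $v_i\in H^2(\DJ(\K))$ be dual to $t_i$. Then $\prod_{i\in I}v_i$ pulls back to a generator of $H^{2l}((S^2)^l)$. But this product is zero in the Stanley--Reisner ring $H^*(\DJ(\K))$, since $I\notin\K$.
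\end{proof}

\subsection{The universal property}
Let $\K$ be flag and let the $X_i$ be simply connected. Let
\[
 t\colon\bigvee_i\Sigma\Omega X_i\longrightarrow\bigvee_iX_i\longrightarrow(\X,\ast)^\K
\]
be given by the evaluation maps, followed by the inclusion.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We first note that $\Omega t$ induces a surjection on $[T,-]$ for every pointed CW-complex $T$. For the second map in $t$ this is \cite[Theorem 1.1]{pt}. For the first, compare the fibrations obtained by including each wedge in the corresponding product. Both give short exact sequences on $[\Sigma T,-]$. The map of bases has a right homotopy inverse after looping, and the map of fibres has one already; see \cite[Lemma 7.1 and diagram (7.1)]{ptv}. Surjectivity follows.

The restrictions of an H-map $f\colon\Omega(\X,\ast)^\K\to\Omega Z$ have trivial Samelson products along edges, because $X_i\times X_j\subset(\X,\ast)^\K$ for $\{i,j\}\in\K$. By the universal property of the James construction, they determine the H-map $f\circ\Omega t$. By the previous paragraph they determine $f$.

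Conversely, let a family $(f_i)$ be given, and let $\varphi\colon\bigvee\Sigma\Omega X_i\to Z$ be the wedge of the adjoints. Apply case (G) to the Kan loop groups $Y_{i,\bullet}$ of the $X_i$. Identifying $|Y_{i,\bullet}|$ with $\Omega X_i$, we have $|R(Y_\bullet)|\simeq(\X,\ast)^\K$ and
\[
 |R_1(Y_\bullet)|=\bigvee_i\Sigma\Omega X_i,\qquad
 |R_2(Y_\bullet)|=\bigvee_iB_2\Omega X_i\ \cup\bigcup_{\{i,j\}\in\K}\Sigma\Omega X_i\times\Sigma\Omega X_j.
\]
The inclusion of $|R_1(Y_\bullet)|$ in $|R(Y_\bullet)|$ is $t$.

The map $\varphi$ extends over $B_2\Omega X_i$ because $f_i$ is an H-map. It extends over $\Sigma\Omega X_i\times\Sigma\Omega X_j$ because the obstruction is the generalised Whitehead product \cite{arkowitz}, which is adjoint to the Samelson product of $f_i$ and $f_j$. So $\varphi$ extends over $|R_2(Y_\bullet)|$.

By Proposition~\ref{prp:null} with $j=1$, the map $\varphi$ is null homotopic on the homotopy fibre of $t$. The argument for Theorem~\ref{thm:section}(1) now gives an H-map $f$ with $f\circ\Omega t\simeq\Omega\varphi$. Precomposing with the suspension map $\Omega X_i\to\Omega\Sigma\Omega X_i$ shows that $f$ restricts to $f_i$.
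\end{proof}

\end{document}
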